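\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\mea}{\mathbf m}
\newcommand{\exc}{\mathbf e}

\title{An elementary proof of the off-critical scaling limits\\ for wetting in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A centered random walk is kept non-negative and is rewarded by $\beta$ for each
visit to $[0,a]$. Sohier proved that its diffusive limit is the Brownian meander
or excursion below a critical value $\beta_c^a>0$, and is zero above it. We give
a short proof under the same assumptions. It uses no Markov renewal theorem, no
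spectral theory, and no quoted local limit theorem for conditioned walks. The
localized phase follows from supermultiplicativity, and the delocalized phase
from dominated convergence once the longest excursion is singled out.
\end{abstract}

\section{Introduction and main results}

\subsection{Definition of the models}

Let $(S_n)_{n\ge0}$ be a random walk whose steps have mean zero, variance
$\sigma^2\in(0,\infty)$, and a bounded continuous density $h$ that is positive
near $0$. Its law started at $x$ is $\bP_x$, and $\bP=\bP_0$. Fix $a>0$ and put
$I=[0,a]$. A \emph{contact} is a time $i\ge1$ with $S_i\in I$, and $\ell_N$ is the
number of contacts up to time $N$. For $\beta\in\mathbb R$, the \emph{free} and
\emph{constrained} strip wetting models are the laws of $(S_0,\dots,S_N)$ given by
\[
 \frac{d\bP^f_N}{d\bP}=\frac{e^{\beta\ell_N}}{Z^f_N}\,\ind_{S_1,\dots,S_N\ge0},
 \qquad
 \frac{d\bP^c_N}{d\bP}=\frac{e^{\beta\ell_N}}{Z^c_N}\,\ind_{S_1,\dots,S_N\ge0}\,\ind_{S_N\in I}.
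\]
We omit $a$ and $\beta$ from the notation. For $g\in\{c,f\}$ and $x\in I$, we
write $Z^g_N(x)$ for the normalizing constant with $\bP_x$ in place of $\bP$, so
that $Z^g_0(x)=1$.

\subsection{The free energy}

The free energy and the critical point are
\[
 F^a(\beta)=\lim_{N\to\infty}\frac1N\log Z^f_N,
 \qquad \beta^a_c=\inf\{\beta:F^a(\beta)>0\}.
\]
Proposition~\ref{crit} shows that the limit exists, that $0<\beta_c^a<\infty$,
and that $F^a$ is zero below $\beta^a_c$ and positive above it.

\subsection{Scaling limits of the model}

For a path $\omega=(s_0,\dots,s_N)$, let $X^N(\omega)\in C([0,1])$ take the value
$s_i/(\sigma\sqrt N)$ at time $i/N$ and be linear between these times. Let
$Q^g_N$ be the image of $\bP^g_N$ under $X^N$. Denote by $\mea$ the law of the
Brownian meander and by $\exc$ that of the normalized Brownian excursion. Our aim
is the main theorem of \cite{Soh15}.

\begin{theorem}[Sohier]\label{main}
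The following limits hold weakly in $C([0,1])$ as $N\to\infty$.
\begin{enumerate}
\item If $\beta<\beta^a_c$, then $Q^f_N\to\mea$ and $Q^c_N\to\exc$.
\item If $\beta>\beta^a_c$, then $Q^f_N$ and $Q^c_N$ tend to the Dirac mass at
the zero function.
\end{enumerate}
\end{theorem}

In \cite{Soh15} the next statement has to be established first. Here it is a
by-product.

\begin{theorem}[Sohier]\label{dry}
If $\beta<\beta^a_c$, then $N^{1/2}Z^f_N$ and $N^{3/2}Z^c_N$ have finite positive
limits, and
\[
 \lim_{L\to\infty}\limsup_{N\to\infty}\Big(\bP^f_N[\text{a contact in }(L,N]]
 +\bP^c_N[\text{a contact in }(L,N-L)]\Big)=0 .
\]
\end{theorem}

For a reward at height $0$ only, the corresponding results are in
\cite{IY,DGZ,CGZ}. The strip problem was posed in \cite[Chapter~2]{Gia}, and
strips whose width shrinks with $N$ are treated at criticality in \cite{DO}. The
only earlier proof of Theorem~\ref{main} that we know is the original one. It
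builds a Markov renewal process from the Perron--Frobenius eigenfunctions of a
compact operator, and applies one Markov renewal theorem in each phase, the
subcritical one being adapted from \cite{CD}. It also needs the uniform kernel
asymptotics of \cite{Soh13}, the local estimates of \cite{Don,CC}, the invariance
principles with moving endpoints of \cite{Shi,CC}, and a separate tightness
argument. None of these is used below. We quote only the classical facts
(F1)--(F5) of Section~\ref{facts}, which involve neither the strip nor the reward.

Several of our devices are borrowed. Dominated convergence with a bound
polynomial in the number of renewals is the usual treatment of defective renewal
sequences; see \cite[Section~3.1]{CGZ} and \cite[Section~7.2]{CD}. We apply it to
measures on paths, and we pass from the constrained to the free model by the last
contact, as in \cite{DGZ,CGZ}. Splitting at the minimum and reversing the steps
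is the duality method of \cite[Chapter~XII]{Fel}. Cutting a path into pieces and
running the last one backwards is standard for ballot and local estimates
\cite{AR,DW}. Superadditivity, and the comparison of a long gap with the
partition function of the same interval, are familiar from disordered pinning
\cite{Gia}.

\subsection{Organization of the paper}

Two observations shorten the proof. First, an excursion above the strip starts
\emph{below} the level it must avoid. It is therefore a walk that stays above its
starting point, with one further condition on its minimum, and no integration
over overshoots is needed. Second, when the longest excursion is removed from a
subcritical path, the remaining pieces have finite total weight, summed over all
lengths. Pointwise convergence for one excursion then suffices, and it yields the
partition function and the scaling limit at once.

\begin{itemize}
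\item[-] Section~\ref{prelim} lists the classical facts and treats a single excursion.
\item[-] Section~\ref{seccrit} identifies $\beta_c^a$ by Fekete's lemma.
\item[-] Section~\ref{loc} proves Theorem~\ref{main} for $\beta>\beta_c^a$.
\item[-] Section~\ref{deloc} proves both theorems for $\beta<\beta_c^a$.
\item[-] Appendix~\ref{app} recalls the short proof of (F4).
\end{itemize}

\section{Preliminary facts}\label{prelim}

\subsection{Notation and terminology}

Constants $c,C\in(0,\infty)$ depend only on $h,a,\beta$ and may change from line
to line. A path $\omega=(s_0,\dots,s_n)$ has length $|\omega|=n$, endpoint
$x_\omega=s_n$, and $\ell(\omega)=\#\{1\le i\le n:s_i\in I\}$ contacts. If
$\gamma$ starts where $\alpha$ ends, $\alpha\gamma$ is their concatenation. The
total mass of a measure $\lambda$ is $|\lambda|$, and $\lambda[f]=\int f\,d\lambda$.

The letter $\Phi$ always denotes a bounded continuous function on $C([0,1])$, and
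$\Phi(\omega)$ stands for $\Phi(X^{|\omega|}(\omega))$. For finite measures
$\lambda_n$ on paths of length $n$ and a finite measure $\lambda$ on $C([0,1])$,
we write $\lambda_n\Rightarrow\lambda$ if $\lambda_n[\Phi]\to\lambda[\Phi]$ for
every $\Phi$.

\begin{remark}\label{glue}
Attaching fixed paths does not change a limit. Suppose that
$\lambda_n\Rightarrow\lambda$ and that, under every $\lambda_n$, the path starts
at the endpoint of a fixed path $\alpha$. Then
$\int\Phi(\alpha\gamma)\lambda_n(d\gamma)\to\lambda[\Phi]$. If it also ends at
the starting point of a fixed $\alpha'$, the same holds for
$\Phi(\alpha\gamma\alpha')$. This is trivial if $\lambda=0$. Otherwise, normalize
and use Skorokhod's representation: if $X^n(\gamma_n)\to f$ uniformly, then the
rescaled extended paths also tend to $f$, since $f$ is uniformly continuous.
\end{remark}

\subsection{Classical results on random walks}\label{facts}

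Let $h_n$ be the $n$-fold convolution of $h$, and let $p_t$ be the centered
Gaussian density of variance $t$. Put $q_n=\bP[S_1,\dots,S_n>0]$, with $q_0=1$.
Facts (F1)--(F4) hold for both $S$ and $-S$.

\begin{itemize}
\item[(F1)] $\sqrt n\,q_n\to\kappa$ for some $\kappa\in(0,\infty)$
\cite[XII.7 and XVIII.5]{Fel}.
\item[(F2)] $\bP[\,\cdot\mid S_1,\dots,S_n>0]\Rightarrow\mea$ \cite{Bol}.
\item[(F3)] $\sigma\sqrt n\,h_n(\sigma\sqrt n\,z)\to p_1(z)$ uniformly in $z$
\cite[XV.5]{Fel}. In particular, $\|h_n\|_\infty\le Cn^{-1/2}$.
\item[(F4)] If $u_n/(\sigma\sqrt n)\to u$ and $v_n/(\sigma\sqrt n)\to v$, the
rescaled $n$-step bridge of $S$ from $u_n$ to $v_n$, with no positivity
constraint, converges in law to the Brownian bridge from $u$ to $v$ (\cite{Lig};
see Appendix~\ref{app}).
\item[(F5)] For $u,v>0$, let $p^+_t(u,v)=p_t(v-u)-p_t(v+u)$ be the transition
density of Brownian motion killed at $0$, and let $\psi_t(u)=up_t(u)/t$. For
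$0<t_1<\dots<t_j$ put
\[
 \Pi=\psi_{t_1}(w_1)\prod_{i=2}^jp^+_{t_i-t_{i-1}}(w_{i-1},w_i),
 \qquad w_1,\dots,w_j>0 .
\]
At these times, the meander of duration $t_j$ has joint density
$\sqrt{2\pi t_j}\,\Pi$. If $t_j<1$, the normalized excursion has joint density
$2\sqrt{2\pi}\,\Pi\,\psi_{1-t_j}(w_j)$. See \cite{DIM}.
\end{itemize}

\subsection{One excursion above the strip}

For $x,y\in I$ we define two measures on paths of length $n$. The first is
\[
 \mu^x_n=\bP_x[(S_0,\dots,S_n)\in\cdot\,,\ S_1,\dots,S_n>a],\qquad n\ge0 .
\]
The second, $\nu^{x,y}_n$ for $n\ge1$, is carried by paths with $s_0=x$ and
$s_n=y$, and equals
\[
 \prod_{i=1}^nh(s_i-s_{i-1})\,\ind_{s_1,\dots,s_{n-1}>a}\,ds_1\cdots ds_{n-1}.
\]
A hat marks the same objects for the walk with steps of density $h(-\,\cdot)$.

\begin{lemma}\label{one}
There are a constant $c_0>0$ and bounded non-decreasing functions
$\theta,\hat\theta:I\to[0,\infty)$, positive near $a$, such that for all $x,y\in I$
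\begin{align}
 |\mu^x_n|&\le q_n, & n^{1/2}\mu^x_n&\Rightarrow\theta(x)\,\mea,\label{mu}\\
 |\nu^{x,y}_n|&\le Cn^{-3/2}, &
 n^{3/2}\nu^{x,y}_n&\Rightarrow c_0\,\theta(x)\hat\theta(y)\,\exc.\label{nu}
\end{align}
\end{lemma}

\begin{proof}[Proof of \eqref{mu}]
The bound holds because $x\le a$, and it is an equality for $x=a$. Split
$\mu_n^x$ according to the a.s.\ unique time $j\in\{1,\dots,n\}$ at which
$S_1,\dots,S_n$ is smallest. The first $j$ steps must realize the event
\[
 D_j=\{S_j>a,\text{ and }S_i>S_j\text{ for }0<i<j\},
\]
and the only condition on the later steps is to stay above $S_j$. The $j$-th part
thus has mass $\bP_x[D_j]\,q_{n-j}$. For fixed $j$, condition on the first $j$
steps. By (F1), (F2) and Remark~\ref{glue}, this part multiplied by $\sqrt n$
converges to $\kappa\,\bP_x[D_j]\,\mea$.

It remains to discard large $j$. The probability $\bP_x[D_j]$ is non-decreasing
in $x$. Reversing the order of the steps gives
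$\bP_a[D_j]=\bP[S_1,\dots,S_{j-1}<0<S_j]$, and these numbers sum to $1$ because
$\hat q_n\to0$. Since $|\mu^a_n|=q_n$,
\[
 \sqrt n\sum_{K<j\le n}\bP_x[D_j]\,q_{n-j}
 \le\sqrt n\Big(q_n-\sum_{j\le K}\bP_a[D_j]\,q_{n-j}\Big)
 \xrightarrow[n\to\infty]{}\kappa\sum_{j>K}\bP_a[D_j],
\]
which vanishes as $K\to\infty$. This proves \eqref{mu} with
$\theta(x)=\kappa\sum_j\bP_x[D_j]$. Finally,
$\kappa\ge\theta(x)\ge\kappa\,\bP_x[S_1>a]$, which is positive for $x$ near $a$.
\end{proof}

\begin{proof}[Proof of \eqref{nu}]
For $n\le2$ the mass is at most $\|h\|_\infty$. For $n\ge3$ put
$k=\lfloor n/3\rfloor$ and $l=n-2k$. Read the first $k$ steps forwards from $x$,
and the last $k$ steps backwards from $y$. By the definition of $\nu_n^{x,y}$,
\begin{equation}\label{three}
 \nu^{x,y}_n[\Phi]=\iint\mu^x_k(d\gamma)\,\hat\mu^y_k(d\gamma')\;
 h_l(x_{\gamma'}-x_\gamma)\;
 \bE\big[\Phi(\gamma\,b\,\overleftarrow{\gamma'})\,\ind_{\min b>a}\big],
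\end{equation}
where the arrow reverses time and the expectation is over an $l$-step bridge $b$
from $x_\gamma$ to $x_{\gamma'}$. Hence
$|\nu_n^{x,y}|\le q_k\,\hat q_k\,\|h_l\|_\infty\le Cn^{-3/2}$.

Multiply \eqref{three} by $n^{3/2}$, giving a factor $\sqrt n$ to each of
$\mu^x_k$, $\hat\mu^y_k$ and $h_l$. By \eqref{mu}, the product of the two masses
tends to $3\theta(x)\hat\theta(y)$. If this is zero we are done. Otherwise
normalize the two measures, and rescale time by $n$ and space by $\sigma\sqrt n$.
By \eqref{mu} and Skorokhod's representation, we may assume that $\gamma$ and
$\gamma'$ converge a.s.\ to independent meanders $m,m'$ of duration $1/3$. Call
their endpoints $U,V>0$.

By (F3), $\sqrt n\,h_l(x_{\gamma'}-x_\gamma)$ is bounded and tends to
$\sigma^{-1}p_{1/3}(V-U)$. By (F4), given the outer pieces, $b$ converges in law
to a Brownian bridge $B$ from $U$ to $V$ of duration $1/3$. The rescaled level
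$a$ tends to $0$, and $\min B\ne0$ a.s. Bounded convergence therefore gives
\[
 n^{3/2}\nu^{x,y}_n[\Phi]\to\frac3\sigma\,\theta(x)\hat\theta(y)\,\Lambda[\Phi],
 \qquad
 \Lambda[\Phi]=\bE\big[p_{1/3}(V-U)\,\Phi(m\,B\,\overleftarrow{m'})\,\ind_{\min B>0}\big].
\]
Consider times $0<t_1<\dots<t_j<1$ that include $1/3$ and $2/3$. With its weight
and its indicator, the middle piece contributes a product of kernels $p^+$ to the
joint density under $\Lambda$. By (F5) and the symmetry of $p^+$, this density is
$\frac{2\pi}3\,\Pi\,\psi_{1-t_j}(w_j)$. By (F5) again, $\Lambda$ is a positive
multiple of $\exc$.
\end{proof}

\section{The critical point}\label{seccrit}

\subsection{Two multiplicative inequalities}

Cut $I$ into $r\ge2$ equal intervals, with $r$ so large that $h$ is bounded away
from $0$ on $[-2a/r,2a/r]$. By moving at each step to the same or an adjacent
interval, we see that $\inf_{x\in I}\bP_x[S_1\in I]>0$ and that
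\begin{equation}\label{mix}
 \eta_n:=\inf_{s_0,s_n\in I}\int_{I^{n-1}}\prod_{i=1}^nh(s_i-s_{i-1})\,
 ds_1\cdots ds_{n-1}>0\qquad\text{for }n\ge r .
\end{equation}

Let $\tau_0=0$. Let $\tau_k$ be the $k$-th contact if it occurs before $S$ enters
$(-\infty,0)$, and $\tau_k=\infty$ otherwise. Sorting paths by their length or by
their number of contacts gives
\begin{equation}\label{gen}
 \sum_{n\ge0}e^{-\delta n}Z^c_n(x)
 =\sum_{k\ge0}e^{\beta k}\,\bE_x[e^{-\delta\tau_k};\tau_k<\infty],
 \qquad x\in I,\ \delta\ge0 .
\end{equation}
By the strong Markov property, $\rho_k=\sup_{x\in I}\bP_x[\tau_k<\infty]$ is
submultiplicative. By Fekete's lemma,
\begin{equation}\label{star}
 \beta_*:=-\lim_{k\to\infty}\frac1k\log\rho_k\quad\text{exists, and}\quad
 \rho_k\ge e^{-\beta_*k}\text{ for all }k .
\end{equation}
We have $\beta_*<\infty$ because $\rho_k\ge(\inf_{x\in I}\bP_x[S_1\in I])^k$. We
have $\beta_*>0$ because $\rho_k\le\bP[S_k\ge-a]<1$ for large $k$.

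Next, for $x,y\in I$ and $n\ge1$, let
\[
 z_n(x,y)=\int_{[0,\infty)^{n-1}}e^{\beta\ell(s)}\prod_{i=1}^nh(s_i-s_{i-1})\,
 ds_1\cdots ds_{n-1},\qquad s_0=x,\ s_n=y,
\]
so that $Z^c_n(x)=\int_Iz_n(x,y)\,dy$. Put $u_n=\inf_{I\times I}z_n$ and
$J_n=\int_IZ^c_n(x)\,dx$. Imposing contacts at prescribed times shows that
\begin{equation}\label{super}
 u_{n+k}\ge a\,u_nu_k,\qquad u_{n+2r}\ge u_r^2J_n .
\end{equation}
Moreover $au_n\le e^{|\beta|n}$, and $u_n>0$ for $n\ge r$ by \eqref{mix}.
Fekete's lemma, applied to $au_n$, shows that
$\varphi=\lim_n\frac1n\log u_n$ exists and is finite.

\subsection{Identification of the critical point}

\begin{proposition}\label{crit}
For every $\beta$, the free energy exists and equals $\max(\varphi,0)$. It is
zero for $\beta<\beta_*$ and positive for $\beta>\beta_*$. Thus
$\beta^a_c=\beta_*\in(0,\infty)$.
\end{proposition}

\begin{proof}
Split a path at its first and last contacts, if it has any. The density of the
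step leading to the first contact is at most $\|h\|_\infty$, so
\begin{equation}\label{sandwich}
 a\,u_N\le Z^f_N\le1+e^\beta\|h\|_\infty\,N\sum_{n<N}J_n .
\end{equation}
Also $Z^f_N\ge u_r\int_I|\mu^x_{N-r}|\,dx\ge cN^{-1/2}$ for large $N$, by
\eqref{mu}. Together with \eqref{super}, these bounds give
$F^a(\beta)=\max(\varphi,0)$.

If $\beta<\beta_*$, then \eqref{gen} gives
$\sum_nJ_n\le a\sum_ke^{\beta k}\rho_k<\infty$, and $F^a(\beta)=0$ by
\eqref{sandwich}.

Let $\beta>\beta_*$. On $\{\tau_1<\infty\}$, the position $S_{\tau_1}$ has
density $\sum_n|\nu^{x,y}_n|\le C$ under $\bP_x$, by \eqref{nu}. Hence
\begin{equation}\label{avg}
 e^{-\beta_*(k+1)}\le\rho_{k+1}\le C\int_I\bP_y[\tau_k<\infty]\,dy .
\end{equation}
Keeping the first $r$ steps inside $I$, we get for every $x\in I$
\[
 e^{\beta(r+k)}\,\bE_x[e^{-\delta\tau_{r+k}};\tau_{r+k}<\infty]
 \ge\eta_r\,e^{\beta(r+k)-\delta r}\int_I\bE_y[e^{-\delta\tau_k};\tau_k<\infty]\,dy .
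\]
By \eqref{avg}, we can fix $k$ so that the right side exceeds $1$ at $\delta=0$.
By monotone convergence it still does so for some $\delta>0$. By the strong
Markov property, every term on the right of \eqref{gen} whose index is a multiple
of $r+k$ is then at least $1$, for all $x\in I$. So
$\sum_ne^{-\delta n}J_n=\infty$, and \eqref{super} forces $\varphi\ge\delta$.
\end{proof}

\section{The localized phase}\label{loc}

\begin{proof}[Proof of Theorem~\ref{main} for $\beta>\beta^a_c$]
Here $\beta>0$ and $\delta:=\varphi/2>0$. Uniformly in $x,y\in I$,
\begin{equation}\label{lower}
 z_n(x,y)\ge ce^{\delta n}\quad(n\ge r),\qquad
 Z^f_n(x)\ge Z^c_n(x)\ge ce^{\delta n}\quad(n\ge1).
\end{equation}
Let $t>0$ and $M_n=\max_{j\le n}|S_j|$. Let $A_{i,n}$ be the event that
$S_i\in I$ and that, during the times $(i,i+n]$, the path exceeds $a+t$ and has
at most $r$ contacts.

Suppose that $S_j>a+t$ for some $j\le N$, and let $i\ge0$ be the last time before
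$j$ with $S_i\in I$. If there is a contact in $[i+r,N]$, call the first one
$i+n$. Then $A_{i,n}$ occurs, with $n\ge r$ and $S_{i+n}\in I$. If there is none,
$A_{i,n}$ occurs with $n=N-i$.

In the first case, fix $S_i=x$ and $S_{i+n}=y$. The pieces from $x$ to $y$ that
realize $A_{i,n}$ have weight at most $e^{\beta r}\|h\|_\infty\bP[M_n>t]$, as one
sees by bounding the density of the last step. All pieces together have weight
$z_n(x,y)$. In the second case, fix $S_i=x$. The final pieces that realize
$A_{i,n}$ have weight at most $e^{\beta r}\bP[M_n>t]$, out of a total $Z^g_n(x)$.
By the Markov property and \eqref{lower}, each of these events has
$\bP^g_N$-probability at most $Ce^{-\delta n}\bP[M_n>t]$.

Sum over $i$ and $n$, and take $t=\varepsilon\sqrt N$ with $\varepsilon>0$:
\begin{align*}
 \bP^g_N\Big[\max_{j\le N}S_j>a+\varepsilon\sqrt N\Big]
 &\le CN\sum_{n\ge1}e^{-\delta n}\,\bP[M_n>\varepsilon\sqrt N]\\
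 &\le\frac C{\varepsilon^2}\sum_{n\ge1}e^{-\delta n}\,
 \bE[M_n^2;M_n>\varepsilon\sqrt N].
\end{align*}
Doob's inequality gives $\bE[M_n^2]\le4\sigma^2n$, so the last series tends to
$0$ by dominated convergence. As the path is non-negative, this is the claim.
\end{proof}

\section{The delocalized phase}\label{deloc}

\subsection{Removing the longest excursion}

Let $\beta<\beta^a_c$. For $x\in I$, define a measure on paths of all lengths by
\[
 W_x=\sum_{k\ge0}e^{\beta k}\,\bP_x[(S_0,\dots,S_{\tau_k})\in\cdot\,,\ \tau_k<\infty].
\]
The restriction of $W_0$ to paths of length $N$ is $Z^c_N\bP^c_N$. Since
$\beta<\beta_*$, \eqref{star} gives
\begin{equation}\label{mom}
 \sup_{x\in I}W_x\big[(1+\ell)^{3/2}\big]
 \le\sum_{k\ge0}(1+k)^{3/2}e^{\beta k}\rho_k<\infty .
\end{equation}
In particular, the constants
\[
 K=\int\theta(x_\alpha)\,W_0(d\alpha),\qquad
 K'=c_0\,e^\beta\int_I\hat\theta(y)\,|W_y|\,dy
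\]
are finite. They are positive, because $K\ge u_r\int_I\theta$ and $|W_y|\ge1$.

Under $W_x$, the contacts cut a path $\omega$ into $\ell(\omega)$ excursions,
some of which may be single steps. Write $\omega=\alpha\gamma\alpha'$, where
$\gamma$ is the first excursion of maximal length. For $N\ge1$, the Markov
property gives
\begin{equation}\label{dec}
 Z^c_N\,Q^c_N[\Phi]=e^\beta\int W_0(d\alpha)\int_Idy\int W_y(d\alpha')\;
 \chi_N\int\nu^{x_\alpha,y}_n(d\gamma)\,\Phi(\alpha\gamma\alpha').
\end{equation}
Here $n=N-|\alpha|-|\alpha'|$, and $\chi_N$ is the indicator that $n\ge1$, that
the excursions of $\alpha$ have length less than $n$, and that those of $\alpha'$
have length at most $n$. If $\chi_N=1$, then
$N\le n(1+\ell(\alpha)+\ell(\alpha'))$. So \eqref{nu} yields
\begin{equation}\label{dom}
 N^{3/2}\,\chi_N\,|\nu^{x_\alpha,y}_n|
 \le C(1+\ell(\alpha))^{3/2}(1+\ell(\alpha'))^{3/2}.
\end{equation}
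By \eqref{mom}, the right side is integrable against
$W_0(d\alpha)\,dy\,W_y(d\alpha')$. In particular,
\begin{equation}\label{Zc}
 Z^c_N\le CN^{-3/2}.
\end{equation}

\subsection{The free case}

Cut the path at its last visit to $I$, which may be at time $0$:
\begin{equation}\label{decf}
 Z^f_N\,Q^f_N[\Phi]=\int_{|\alpha|\le N}W_0(d\alpha)
 \int\mu^{x_\alpha}_{N-|\alpha|}(d\gamma)\,\Phi(\alpha\gamma).
\end{equation}
By \eqref{Zc} and (F1), the paths with $|\alpha|>N/2$ contribute at most
\[
 \|\Phi\|_\infty\sum_{N/2<j\le N}Z^c_j\,q_{N-j}=O(N^{-3/2}N^{1/2})=o(N^{-1/2}).
\]
On $\{|\alpha|\le N/2\}$, the inner integral multiplied by $\sqrt N$ is uniformly
bounded. For fixed $\alpha$ it tends to $\theta(x_\alpha)\,\mea[\Phi]$, by
\eqref{mu} and Remark~\ref{glue}. Since $W_0$ is finite,
\[
 N^{1/2}Z^f_N\,Q^f_N[\Phi]\longrightarrow K\,\mea[\Phi].
\]
Dividing by the same relation for $\Phi=1$ gives $Q^f_N\to\mea$. \qed

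\subsection{The constrained case}

Fix $\alpha$, $y$ and $\alpha'$ in \eqref{dec}. Then $n/N\to1$, and $\chi_N=1$
for large $N$. By \eqref{nu} and Remark~\ref{glue}, the innermost integral
multiplied by $N^{3/2}$ tends to $c_0\,\theta(x_\alpha)\hat\theta(y)\,\exc[\Phi]$.
Dominated convergence, justified by \eqref{dom}, gives
\[
 N^{3/2}Z^c_N\,Q^c_N[\Phi]\longrightarrow KK'\,\exc[\Phi].
\]
Dividing by the same relation for $\Phi=1$ gives $Q^c_N\to\exc$. This completes
the proof of Theorem~\ref{main}. \qed

\begin{proof}[Proof of Theorem~\ref{dry}]
We have just seen that $N^{1/2}Z_N^f\to K$ and $N^{3/2}Z^c_N\to KK'$. Take
$\Phi=1$ and repeat the two limits, restricting \eqref{decf} to $|\alpha|\le L$
and \eqref{dec} to $|\alpha|,|\alpha'|\le L$. The paths retained have no contact
in $(L,N]$ and in $(L,N-L)$ respectively. As $L\to\infty$, the restricted limits
increase to $K$ and $KK'$.
\end{proof}

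\appendix
\section{The unconstrained bridge}\label{app}

Here is the standard argument for (F4). Fix $t\in(0,1)$ and put
$j=\lceil tn\rceil$. With respect to $\bP_{u_n}$, the first $j$ steps of the
bridge have density
\[
 \frac{h_{n-j}(v_n-S_j)}{h_n(v_n-u_n)}
 =\frac{p_{1-t}\big(v-S_j/(\sigma\sqrt n)\big)}{p_1(v-u)}+o(1),
\]
where the error is uniform by (F3). The main term is a bounded continuous
function of $S_j/(\sigma\sqrt n)$. The same function gives the density of the
Brownian bridge on $[0,t]$ with respect to Brownian motion started at $u$.
Donsker's theorem therefore gives convergence on $[0,t]$. Applied to the reversed
bridge, the argument gives convergence on $[1-t,1]$. The choice $t=2/3$ yields
tightness on $[0,1]$, and letting $t\uparrow1$ identifies the limit. \qed

\end{document}
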